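\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{result}{Main Result}
\newtheorem{reduction}{Reduction Rule}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fs}{\mathcal{F}^*}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Refn}{\operatorname{Ref}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\prob}{$\Fs$-\textsc{Branchwidth}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Short Proofs for Computing $\F$-Branchwidth}
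\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eiben, Ganian, Hamm, Jaffke and Kwon introduced $\F$-branchwidth, a family of width measures that includes mim-width and captures treewidth and clique-width up to asymptotic equivalence. Their main algorithmic theorem states that optimal decompositions for the primal members of the family can be found in fixed-parameter time with respect to treewidth plus maximum degree and with respect to treedepth, and that there is a linear kernel for the feedback edge set number. We give short, self-contained proofs of all three statements. For the first, we write the width condition as a sum of local functions and repeatedly replace part of the sum by a small function of the same kind. For the second, we enclose the input between two expansions of one small template. For the third, we move a path of degree-two vertices to an edge of the decomposition that splits four of its vertices evenly.
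\end{abstract}

\section{Introduction}

Algorithms that exploit a width measure usually need a decomposition of small width as part of their input, and finding one can be the harder task. For mim-width~\cite{Vatshelle}, this task is $\mathsf{W}[1]$-hard when parameterized by the width~\cite{SV}. It is now known to be $\mathsf{NP}$-hard for constant width~\cite{BBD}, and even for width two~\cite{DLN}. The recent fixed-parameter algorithm for the branchwidth of connectivity functions~\cite{KO} requires submodularity and does not cover mim-width. It is therefore natural to parameterize by the structure of the input graph.

Eiben, Ganian, Hamm, Jaffke and Kwon~\cite{EGHJK} did so for a whole family of measures. In \emph{$\F$-branchwidth}, a cut is measured by the largest member of a class $\F$ of bipartite graphs that occurs across it. They showed that, for approximation purposes, it is enough to consider unions $\Fs$ of three \emph{primal} classes: matchings, chains and anti-matchings. Most of their paper is devoted to the following theorem on \prob, the problem of computing a branch decomposition of minimum width for $\Fs$. Taking the matchings alone gives the same three statements for mim-width.

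\begin{result}[{\cite[Result~3]{EGHJK}}]
For every union $\Fs$ of primal classes, \prob
\begin{enumerate}
\item is fixed-parameter tractable parameterized by treewidth plus maximum degree,
\item is fixed-parameter tractable parameterized by treedepth, and
\item has a linear kernel parameterized by the feedback edge set number.
\end{enumerate}
\end{result}

\runin{Contribution.}
We give a simpler proof of this theorem. The algorithms are uniform, have computable parameter dependence, and output optimal decompositions. No lemma of~\cite{EGHJK} is assumed.

The largest simplification is in part~1. The original dynamic program has records with seven components, subdivides paths into blocks, guesses how induced matchings meet the boundary in each block, treats four kinds of nodes separately, and verifies its guesses at the root. In our proof the graph is used only once, to write down a sum of local functions. The dynamic program for this sum has a single kind of step, which is an exhaustive search on a set of bounded size. From~\cite{EGHJK} we keep the observation that a cut without a large induced matching has components of small diameter. Our lemma on integer sequences is a variant of the typical sequences of Bodlaender and Kloks~\cite{BK} and Lagergren and Arnborg~\cite{LA}. These were applied to carving-width in~\cite{TSB}, and related exchange arguments appear in~\cite{GPRTW,BP}.

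For part~2, the closest work is the recent theorem of Depian, Ganian, Greilhuber, Gr\"undel and Wietheger~\cite{DGGGW} that Strict NP is uniformly fixed-parameter tractable by treedepth. Part~2 can also be derived from it, by encoding a decomposition as a relation on quadruples. Their proof extends solutions in which only the relative order of copies matters. This idea goes back to Ramsey~\cite{Ramsey}, and our Lemma~\ref{lem:stretch} is an instance of it. To find a small instance to extend, they prune by vertex types with growing thresholds, appeal to the finite obstruction set given by well-quasi-ordering, and show that the resulting bound is computable. We replace these steps by one short induction (Lemma~\ref{lem:refine}). It resembles ideal decompositions of well-quasi-orders~\cite{GHKNS}, and it terminates for the same reason as the hydra game~\cite{KP}. As in~\cite{DGGGW}, and unlike in~\cite{EGHJK}, the dependence on treedepth is computable but is not given by a formula.

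For part~3, we use the two reduction rules of~\cite{EGHJK}, which delete bridges and shorten paths. We replace the analysis of how three paths intersect in the decomposition tree by the choice of one edge. The shortening rule then applies to paths on five vertices instead of nine.

\runin{Organization of the Paper.}
Sections~\ref{sec:prelim} and~\ref{sec:fbw} fix the definitions, and Section~\ref{sec:overview} outlines the arguments. The three parts are proved, independently of each other, in Sections~\ref{sec:tw}, \ref{sec:td} and~\ref{sec:fes}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise, $\N=\{1,2,\dots\}$, and $[n]=\{1,\dots,n\}$. \emph{Fixed-parameter time} means a computable function of the parameters times a fixed polynomial in the input size.

\runin{Ramsey Theory.}
We use Ramsey's theorem in the following form.

\begin{fact}[\cite{Ramsey}]\label{fact:ramsey}
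From $r$ and $c$ one can compute $N$ such that, whenever the subsets of $[N]$ of size at most $r$ are colored with $c$ colors, there is an $r$-element set $H\subseteq[N]$ in which subsets of equal size have equal color.
\end{fact}

\runin{Treewidth, Treedepth and Feedback Edge Set.}
A \emph{tree decomposition} of a set $V$ is a tree with a bag $\chi(t)\subseteq V$ at each node $t$, such that the bags containing any given element form a nonempty subtree. In a tree decomposition of a graph, every edge must also lie in a bag. The treewidth $\tw(G)$ is the least possible size of a largest bag, minus one.

\begin{fact}[\cite{BDDFLP}]\label{fact:tw}
A tree decomposition of an $n$-vertex graph $G$ with bags of size at most $5\tw(G)+5$ can be computed in time $2^{O(\tw(G))}n$.
\end{fact}

About the treedepth $\td(G)$ we only need that $\tw(G)<\td(G)$ and that $G$ has no path on $2^{\td(G)}$ vertices~\cite{NO}. The \emph{feedback edge set number} is the least number of edges whose deletion leaves a forest.

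\runin{Branch Decompositions.}
A \emph{(branch) decomposition} of a finite set $U$ is a tree whose leaves are the elements of $U$ and whose other nodes have degree three. Each edge \emph{displays} a cut, namely the bipartition of $U$ obtained by deleting it. For $S\subseteq U$, the \emph{restriction} $B|S$ of a decomposition $B$ is the subtree spanned by $S$, with nodes of degree two suppressed. Its cuts are the traces on $S$ of those cuts of $B$ that split $S$.

A decomposition is determined by its cuts, and all decompositions of $U$ have the same number of cuts. So if $B$ and $B'$ decompose $U$ and every cut of $B$ is a cut of $B'$, then $B=B'$. By restricting to four leaves, one sees that any four leaves are split two against two by some edge.

\section{$\F$-Branchwidth}\label{sec:fbw}

The \emph{matching}, \emph{chain} and \emph{anti-matching of order $n$} are the bipartite graphs with sides $a_1,\dots,a_n$ and $b_1,\dots,b_n$ in which $a_ib_j$ is an edge exactly when $i=j$, $i\le j$ and $i\ne j$, respectively. These form the three primal classes. Fix a union $\Fs$ of some of them.

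For a cut $(X,Y)$ of $V(G)$, let $G[X,Y]$ be the bipartite graph of the edges crossing it. The cut \emph{contains} a member of $\Fs$ if $G[X,Y]$ has an induced copy of it with one side in $X$ and the other in $Y$. The \emph{width} of a decomposition of $V(G)$ is the largest order of a member of $\Fs$ contained in one of its cuts, or $0$ if there is none. The \emph{$\Fs$-branchwidth} of $G$ is the minimum width of a decomposition.

Every decomposition separates every pair of vertices. Hence either all decompositions have width $0$ or none has, and it is easy to tell which. To solve \prob{} it thus suffices to search for a decomposition of width at most $k$ for $k=1,2,\dots$; the first one found is optimal.

From now on $k\ge1$. An \emph{obstruction} is a member of $\Fs$ of order $k+1$. A decomposition is \emph{good} if none of its cuts contains an obstruction, which is the same as having width at most $k$. Restrictions of good decompositions are good for the corresponding induced subgraphs. The next observation is immediate from the definitions. Note that the anti-matching of order two is a matching.

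\begin{observation}\label{obs:patterns}
\leavevmode
\begin{enumerate}
\item[(a)] Every obstruction has a perfect matching.
\item[(b)] An obstruction that is not a matching is connected and has at least three edges.
\item[(c)] If $k\ge2$, then in an obstruction that is not a matching, the neighbor of any vertex of degree one has degree at least three.
\end{enumerate}
\end{observation}

We only need to try $k\le\tw(G)+1$, by the following argument of Vatshelle~\cite{Vatshelle}. Take an optimal tree decomposition whose tree has maximum degree three and has, for each vertex $v$, a leaf with bag $\{v\}$. Restrict the tree to these leaves. The edges crossing any displayed cut are covered by one bag, so the decomposition is good for $k=\tw(G)+1$ by Observation~\ref{obs:patterns}(a). In parts~1 and~2 we may therefore treat $k$ as an additional parameter.

\section{Overview of Technical Contributions}\label{sec:overview}

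\runin{Treewidth and Maximum Vertex Degree.}
A cut is free of obstructions exactly when a sum of nonnegative local terms is at most $k$. Whether decompositions for two partial sums can be combined depends only on the sequences of costs along the paths between their common elements, and these sequences can be shortened. So each decomposition for a partial sum can be replaced by a new summand on a few elements.

\runin{Treedepth.}
A template is a tree in which some branches may be repeated any number of times. If the graph is solvable with sufficiently many repetitions, then by Ramsey's theorem it is solvable with any number. We start with a template that describes every graph of the given depth. We refine it until the input itself contains sufficiently many repetitions.

\runin{Feedback Edge Set.}
To change the length of a path of degree-two vertices, we hang the new path from an edge of the decomposition that has two vertices of the old path on each side. An induced matching can then be transferred from the new path to the first and last crossings of the old one.

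\section{Treewidth and Maximum Vertex Degree}\label{sec:tw}

\begin{theorem}\label{thm:tw}
\prob{} is fixed-parameter tractable parameterized by treewidth plus maximum degree.
\end{theorem}

A \emph{cost function} on a finite ground set $U$ is a map $f\colon2^U\to\N\cup\{0\}$ with $f(\emptyset)=0$ and $f(X)=f(U\setminus X)$. A \emph{solution} for $f$ is a decomposition of $U$ whose cuts all have cost at most $k$, and $f$ is \emph{feasible} if it has a solution. The sum of cost functions $f$ on $U$ and $g$ on $W$ is the cost function on $U\cup W$ given by
\[
(f+g)(X)=f(X\cap U)+g(X\cap W).
\]
A solution for $f+g$ restricts to solutions for $f$ and for $g$. We derive Theorem~\ref{thm:tw} from the following statement.

\begin{proposition}\label{prop:sum}
Suppose we are given cost functions, as tables, and a tree decomposition of the union of their ground sets. Suppose that each ground set lies in a bag and that bags have size at most $w$. Then in fixed-parameter time with respect to $w+k$ we can find a solution for the sum of the functions or decide that there is none.
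\end{proposition}

\subsection{Local Costs}

\begin{proof}[Proof of Theorem~\ref{thm:tw} from Proposition~\ref{prop:sum}]
Order $V(G)$ arbitrarily, and let $D_v$ be the ball of radius $3k+1$ around $v$ in $G$. For $X\subseteq D_v$, let $K_v$ be the component of $v$ in $G[X,D_v\setminus X]$. Define a cost function $\varphi_v$ on $D_v$ as follows. If $K_v$ contains an obstruction, then $\varphi_v(X)=k+1$. Otherwise, if the matching of order $k+1$ is an obstruction and $v$ is the first vertex of $K_v$, then $\varphi_v(X)$ is the size of a largest induced matching of $K_v$. In all other cases $\varphi_v(X)=0$.

We claim that a cut $(X,Y)$ of $V(G)$ contains no obstruction if and only if its cost under $\sum_v\varphi_v$ is at most $k$. If some $K_v$ contains an obstruction, both conditions fail, so assume that none does. Then the cut contains no connected obstruction, since one with a vertex $v$ would lie in $K_v$. If the matching is not an obstruction, both conditions now hold. If it is, then no vertex has distance $3k+1$ from $v$ in $G[X,Y]$. Indeed, a shortest path to such a vertex would lie in $K_v$, and taking every third edge would give an induced matching of order $k+1$. So $K_v$ is the whole component of $v$ in $G[X,Y]$. The cost of the cut is then the size of a largest induced matching of $G[X,Y]$, and the claim follows.

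Take the tree decomposition from Fact~\ref{fact:tw} and replace each bag $\chi(t)$ by $\bigcup_{v\in\chi(t)}D_v$. A vertex $u$ lies in the new bag exactly when $\chi(t)$ meets the connected set $D_u$, so this is again a tree decomposition. Its bags have size at most $(5\tw(G)+5)(\Delta+1)^{3k+1}$, where $\Delta$ is the maximum degree. Now apply Proposition~\ref{prop:sum} to the functions $\varphi_v$.
\end{proof}

\subsection{Gluing and Shortening}

Let $B$ be a solution for a cost function $f$ on $U$, and let $S\subseteq U$ with $|S|\ge2$. Each edge $e$ of $B|S$ corresponds to a path in $B$, its \emph{thread}. From each inner node of a thread hangs a subtree with no leaf in $S$. Orient the edges of $B|S$ arbitrarily. The \emph{profile} of $B$ at $e$ is the sequence of costs of the edges along the thread of $e$.

Two sequences $(a_0,\dots,a_p)$ and $(b_0,\dots,b_q)$ are \emph{compatible} if there is a walk from $(0,0)$ to $(p,q)$, with steps $(1,0)$ and $(0,1)$, that visits only points $(i,j)$ with $a_i+b_j\le k$. We call walks through such points \emph{admissible}.

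\begin{lemma}\label{lem:glue}
Let $B$ and $C$ be solutions for cost functions $f$ on $U$ and $g$ on $W$, and suppose that $S=U\cap W$ has at least two elements. Then $f+g$ has a solution restricting to $B$ and $C$ if and only if $B|S=C|S$ and the two profiles are compatible at every edge of this tree. Given the profiles, such a solution can be built in polynomial time.
\end{lemma}

\begin{proof}
Let $A$ be such a solution. Then $B|S=A|S=C|S$. Follow a thread of $A$, and record the current positions $i$ and $j$ in the corresponding threads of $B$ and $C$. The current edge has cost $a_i+b_j\le k$, where $a$ and $b$ are the profiles. Passing a hanging subtree increases $i$ by one if the subtree meets $U$, and increases $j$ by one if it meets $W$. This gives an admissible walk, except that it may have diagonal steps. For a diagonal step from $(i,j)$ we have
\[
(a_{i+1}+b_j)+(a_i+b_{j+1})=(a_i+b_j)+(a_{i+1}+b_{j+1})\le2k,
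\]
so it can be rerouted through $(i+1,j)$ or $(i,j+1)$.

Conversely, start from $B|S$. For each edge, find an admissible walk by searching the grid, and attach to the edge the hanging subtrees of both threads in the order given by the walk. Each edge on a resulting thread has cost $a_i+b_j\le k$. Every other edge displays a cut with one side inside $U\setminus S$ or inside $W\setminus S$, and it keeps the cost it had in $B$ or $C$.
\end{proof}

\begin{lemma}\label{lem:short}
From a sequence $a$ over $\{0,\dots,k\}$ one can compute a subsequence of length at most $4k+3$ that is compatible with exactly the same sequences as $a$.
\end{lemma}

\begin{proof}
Mark each position whose entry is smaller than all earlier entries or smaller than all later entries. There are at most $2k+2$ marks, including the first and the last position. Let $s<t$ be consecutive marks. Every entry between them is at least $a_s$. Otherwise $a_s$ would have been marked for being smaller than all earlier entries, and the first smaller entry after it would be marked too. By symmetry, every entry between them is at least $a_t$.

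If there are entries between $s$ and $t$, keep only a largest one, $a_m$. To see that this does not affect compatibility with a sequence $b$, consider an admissible walk from $(s,j_1)$ to $(t,j_2)$, and let $(m,j)$ be a point on it. Up to this point the walk uses only entries of $a$ that are at least $a_s$. From this point on it uses only entries that are at least $a_t$. Since $a_m$ is the maximum of $a_s,\dots,a_t$, the walk with three straight segments
\[
(s,j_1)\to(s,j)\to(t,j)\to(t,j_2)
\]
is admissible too. So it suffices to consider walks of this shape, both before and after the deletion, and their admissibility depends on $a$ only through $a_s$, $a_m$ and $a_t$.

Doing this for all consecutive marks leaves at most $(2k+2)+(2k+1)$ entries.
\end{proof}

We now turn a shortened solution back into a cost function. Let $f$, $B$ and $S$ be as at the start of this subsection, and shorten all profiles by Lemma~\ref{lem:short}. Subdivide each edge of $B|S$ into a path with one edge for each entry of its shortened profile, and attach a new leaf to each subdivision node. Call the resulting tree $B'$. The \emph{sketch} of $(f,B)$ on $S$ is the following cost function $f'$ on the leaves of $B'$. The cuts along the paths get the entries of the shortened profiles, the cuts at the new leaves get cost $0$, and all other cuts with two nonempty sides get cost $k+1$.

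A sketch has at most $(8k+5)|S|$ elements. So, up to renaming the new leaves, the number of sketches on $S$ is bounded by a computable function of $|S|$ and $k$. We always take the new leaves to be fresh elements.

\begin{lemma}\label{lem:sketch}
Let $g$ be a cost function on a set $W$ with $W\cap U=S$. Then $f'+g$ is feasible if and only if $f+g$ has a solution restricting to $B$. A solution for $f'+g$ can be converted into one for $f+g$ in polynomial time, provided that $f$ and $g$ can be evaluated in polynomial time.
\end{lemma}

\begin{proof}
The only solution for $f'$ is $B'$, and $B'|S=B|S$. By Lemmas~\ref{lem:glue} and~\ref{lem:short}, both conditions say that $g$ has a solution $C$ with $C|S=B|S$ whose profiles are compatible with those of $B$. To convert a solution, restrict it to $W$ and glue the result to $B$.
\end{proof}

\subsection{Dynamic Programming Procedure}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
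We may assume that there are at least two elements. Add two fixed elements to every bag. Root the tree, and duplicate bags so that each node has at most two children. Assign each given function to one bag containing its ground set. Let $\psi_t$ be the sum of the functions assigned to $t$, viewed as a cost function on $\chi(t)$, and let $f_t$ be the sum of the functions $\psi$ over the subtree rooted at $t$. Let $S_t$ be the intersection of $\chi(t)$ with the bag of its parent; at the root, let $S_t=\chi(t)$.

We compute sets $\R_t$ of sketches on $S_t$ from the leaves up. For each way of choosing one sketch $f'_c\in\R_c$ for every child $c$ of $t$, form
\[
h=\psi_t+\sum_c f'_c .
\]
For every solution $B$ for $h$, put the sketch of $(h,B)$ on $S_t$ into $\R_t$. Keep one copy of each sketch up to renaming, together with $B$ and the choices that produced it. The sizes of the sets $\R_c$ and of the ground set of $h$ are bounded in terms of $w$ and $k$, so exhaustive search takes fixed-parameter time.

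Call $g$ a \emph{context} for $t$ if its ground set meets that of $f_t$ in exactly $S_t$. We claim that for every context $g$,
\[
f_t+g\text{ is feasible}\iff f'+g\text{ is feasible for some }f'\in\R_t .
\]
In $f_t+g=\psi_t+\sum_cf_c+g$, the summands other than $f_c$ add up to a context for $c$. By induction we may thus replace the functions $f_c$ by sketches, one at a time. So $f_t+g$ is feasible if and only if $h+g$ is feasible for one of the functions $h$ above. Every solution for $h+g$ restricts to a solution for $h$, so the claim follows from Lemma~\ref{lem:sketch}.

At the root take $g=0$. Since every sketch is feasible, the whole sum is feasible exactly when the set at the root is nonempty. In that case start with one of its sketches and its solution. Going down the tree, replace each sketch in the current sum by the function $h$ that produced it, and convert the solution by Lemma~\ref{lem:sketch}. After one replacement per node, we have a solution for $\sum_t\psi_t$.
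\end{proof}

\section{Treedepth}\label{sec:td}

Add an isolated vertex $\rho$ to $G$. By Observation~\ref{obs:patterns}(a), this does not affect the existence of a good decomposition. Make $\rho$ the parent of the roots of a depth-first search forest of the original graph. We obtain a rooted tree $T$ in which all nodes have depth at most $d=2^{\td(G)}$, and every edge of $G$ joins a node to one of its ancestors. Label each node by the set of depths of the ancestors adjacent to it.

Conversely, every rooted tree labeled by subsets of $\{0,\dots,d-1\}$ defines a graph, in which each node is adjacent to the proper ancestors whose depths are in its label. An \emph{embedding} of labeled trees is an injection that preserves the root, the parent relation and the labels. It identifies the first graph with an induced subgraph of the second. By a good decomposition of a labeled tree we mean one of its graph.

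A \emph{template} is a finite labeled tree $Q$ of depth at most $d$ in which each edge is either \emph{plain} or \emph{starred}. For $I\subseteq\N$, the tree $Q\ex I$ is obtained by recursively replacing each branch below a starred edge by one copy for each index in $I$. Thus a node of $Q\ex I$ consists of a node of $Q$ together with an index from $I$ for each starred edge above it. An increasing map $I\to J$ induces an embedding of $Q\ex I$ in $Q\ex J$. We write $Q\ex N$ for $Q\ex{[N]}$; the tree $Q\ex\N$ may be infinite.

\begin{lemma}\label{lem:stretch}
One can compute a number $N=N(Q,k)$ with the following property. Given a good decomposition of $Q\ex N$ and an embedding of $T$ in $Q\ex\N$, one can find a good decomposition of $T$ in fixed-parameter time with respect to $|Q|+d+k$.
\end{lemma}

\begin{proof}
Let $q=2k+6$ and $r=qd$, so that any $q$ nodes use at most $r$ indices. Let $B$ be the given decomposition. Color each $I\subseteq[N]$ of size at most $r$ by the restriction of $B$ to $Q\ex I$, transported to $Q\ex{|I|}$ by the increasing bijection. The number of colors does not depend on $N$. Choose $N$ by Fact~\ref{fact:ramsey}, and find the $r$-element set $H$ that it provides.

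View $V=V(T)$ as a subset of $Q\ex\N$. For nonempty $Z\subseteq V$ with $|Z|\le q$, map the indices used by $Z$ increasingly into $H$, and pull $B$ back to a good decomposition $B_Z$ of $Z$. By the choice of $H$, the result does not depend on the map. Hence $B_Z|Z'=B_{Z'}$ whenever $Z'\subseteq Z$.

It remains to assemble these small trees, which is a familiar step in phylogenetics (compare~\cite{BD}). We consider only sets $Z$ containing $\rho$, and we root $B_Z$ at $\rho$. For $x,y\in V\setminus\{\rho\}$, possibly equal, let $C(x,y)$ be the set of all $z$ that lie at or below the lowest common ancestor of $x$ and $y$ in $B_{\{\rho,x,y,z\}}$. Whenever $x,y\in Z$, the set $C(x,y)\cap Z$ consists of the leaves at or below their lowest common ancestor in $B_Z$.

Any two sets $C(x,y)$ and $C(x',y')$ are nested or disjoint. Indeed, a violation is witnessed by three elements, and it would be visible in $B_Z$ for the set $Z$ consisting of these three and $\rho,x,y,x',y'$, which has size at most $8\le q$. We can therefore build a decomposition $A$ of $V$ in which every $C(x,y)$ is a side of a cut: take the inclusion tree of these sets and $V\setminus\{\rho\}$, make it binary, and attach $\rho$ on top.

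Every cut of $B_Z$ has a side of the form $C(x,y)\cap Z$, so $A|Z=B_Z$. An obstruction in a cut of $A$ would thus also occur in $B_Z$, where $Z$ consists of its $2k+2$ vertices and $\rho$. Hence $A$ is good.
\end{proof}

To use the lemma, we need a small template $Q$ such that $T$ embeds in $Q\ex\N$ and $Q\ex{N(Q,k)}$ embeds in $T$. We measure progress towards it by an ordinal. Let $Q_1,\dots,Q_m$ be the subtrees at the children of the root of $Q$. Put $\alpha_i=\rk(Q_i)+1$ if the edge to $Q_i$ is starred, and $\alpha_i=\rk(Q_i)$ otherwise. The \emph{rank} of $Q$ is
\[
\rk(Q)=\omega^{\alpha_1}+\dots+\omega^{\alpha_m},
\]
with the terms written in nonincreasing order. A single node has rank $0$. Replacing one term by finitely many terms with smaller exponents lowers the rank.

\begin{lemma}\label{lem:refine}
From $Q$ and $N\ge1$ one can compute a finite set $\Refn(Q,N)$ of templates, each of smaller rank and no greater depth than $Q$, with the following property. Given an embedding of a finite labeled tree $T$ in $Q\ex\N$, one can find, in fixed-parameter time with respect to $|Q|+d+N$, either
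\begin{itemize}
\item an embedding of $Q\ex N$ in $T$, or
\item an embedding of $T$ in $Q'\ex\N$ for some $Q'\in\Refn(Q,N)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the depth of $Q$. Let $n_i=N$ if the edge to $Q_i$ is starred, and $n_i=1$ otherwise. Obtain $Q^{(i)}$ from $Q$ by deleting $Q_i$ and attaching to the root
\begin{itemize}
\item $n_i-1$ copies of $Q_i$, by plain edges, and
\item one copy of each member of $\Refn(Q_i,N)$, by an edge of the same kind as the deleted one.
\end{itemize}
All new exponents are smaller than $\alpha_i$, so the rank drops. Let $\Refn(Q,N)=\{Q^{(1)},\dots,Q^{(m)}\}$. This set is empty if $Q$ is a single node.

Each subtree at a child of the root of $T$ is embedded in a copy of some $Q_i\ex\N$; say that it \emph{belongs} to $i$. Apply induction to it, and call it \emph{full} if this yields an embedding of $Q_i\ex N$ in it. If for every $i$ at least $n_i$ full subtrees belong to $i$, we have an embedding of $Q\ex N$ in $T$.

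Otherwise, choose $i$ for which this fails. Send the at most $n_i-1$ full subtrees belonging to $i$ to the plain copies of $Q_i$. Send the other subtrees belonging to $i$ to members of $\Refn(Q_i,N)$, as provided by induction. There is room for them, since either the new edges are starred or at most one subtree belongs to $i$. Leaving the remaining subtrees in place embeds $T$ in $Q^{(i)}\ex\N$. The recursion makes one call per node of $T$.
\end{proof}

\begin{theorem}\label{thm:td}
\prob{} is fixed-parameter tractable parameterized by treedepth.
\end{theorem}

\begin{proof}
Start with the template $Q$ whose root has the empty label, in which every node of depth less than $d$ has one child with each label, and in which all edges are starred. Clearly $T$ embeds in $Q\ex\N$. Apply Lemma~\ref{lem:refine} with $N=N(Q,k)$. As long as the second outcome occurs, replace $Q$ by $Q'$, recompute $N$, and repeat.

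The possible sequences of templates form a finitely branching tree that depends only on $d$ and $k$. Ranks decrease, so it has no infinite branch. By K\H{o}nig's lemma it is finite, and so it can be generated in full from $d$ and $k$. The number of rounds, and all values of $|Q|$ and $N$ that occur, are therefore bounded by a computable function of $d$ and $k$.

At the end, $Q\ex N$ embeds in $T$ and $T$ embeds in $Q\ex\N$. Search exhaustively for a good decomposition of $Q\ex N$. If there is none, then $G$ has none. If there is one, Lemma~\ref{lem:stretch} gives one for $G$.
\end{proof}

\section{Feedback Edge Set}\label{sec:fes}

The kernel deletes bridges and shortens paths of degree-two vertices. We prove one lemma for each operation.

\begin{lemma}\label{lem:bridge}
Let $G$ be obtained from disjoint graphs $G_1$ and $G_2$ by adding at most one edge between them. Good decompositions $B_1$ of $G_1$ and $B_2$ of $G_2$ can be combined in polynomial time into a good decomposition of $G$.
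\end{lemma}

\begin{proof}
Let $u_i\in V(G_i)$ be the ends of the added edge, or arbitrary vertices if there is none. Subdivide the edge of $B_i$ at $u_i$ by a node $t_i$, taking $t_i=u_i$ if $G_i$ is a single vertex. Add the edge $t_1t_2$. The cuts at $t_1t_2$ and at the leaves $u_1,u_2$ have no two disjoint crossing edges. Every other cut extends a cut of some $B_i$ by placing all of $G_{3-i}$ on the side of $u_i$, which adds no crossing edge. By Observation~\ref{obs:patterns}(a), no cut contains an obstruction.
\end{proof}

\begin{lemma}\label{lem:path}
Let $P=p_0\dots p_s$, with $s\ge3$, be a path of degree-two vertices that lies on a cycle of $G$ and has nonadjacent ends $u=p_0$ and $v=p_s$. Obtain $G'$ by replacing $P$ with a path $u\,x_1\dots x_m\,v$, where $m\ge2$. Given $k$, a good decomposition $B$ of $G$ can be turned into a good decomposition of $G'$ in polynomial time.
\end{lemma}

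\begin{proof}
By a \emph{caterpillar} on a sequence we mean the rooted binary tree in which the leaf sets below the nodes are the single elements and the initial segments. A caterpillar on a path of degree-two vertices displays only cuts with at most two crossing edges.

\smallskip\noindent
\emph{Case 1: the matching of order $k+1$ is not an obstruction.}
Remove the inner vertices of $P$ from $B$ by restriction. Replace the leaf $u$ by a caterpillar on $u,x_1,\dots,x_{m-1}$, and the leaf $v$ by a caterpillar on $v,x_m$. In the cuts outside these caterpillars, the new vertices contribute only isolated vertices and possibly the isolated edge $x_{m-1}x_m$. By Observation~\ref{obs:patterns}(b), the result is good.

\smallskip\noindent
\emph{Case 2: the matching is an obstruction and $k=1$.}
We show that $B$ cannot exist. A shortest cycle through $P$ is induced and has at least five vertices. Some cut of $B$ has at least two of them on each side. If the sides alternate along the cycle, then the cut contains the whole cycle, which has length at least six, and hence an induced matching of order two. Otherwise some maximal arc within one side has at least two vertices, and the two cycle edges leaving it form such a matching.

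\smallskip\noindent
\emph{Case 3: the matching is an obstruction and $k\ge2$.}
Choose an edge $e$ of $B$ that has at least two vertices of $P$ on each side. Subdivide $e$, hang a caterpillar on $x_1,\dots,x_m$ from the new node, and remove the inner vertices of $P$ by restriction. The cuts of the caterpillar have too few crossing edges to contain an obstruction. Every other cut arises from a cut $(X,Y)$ of $B$ by deleting the inner vertices of $P$ and adding $x_1,\dots,x_m$ to a side $Y$ that includes a whole side of $e$. In particular, $Y$ contains at least two vertices of $P$. Let $i<j$ be the first and the last index with $p_i,p_j\in Y$.

Suppose that the new cut contains an obstruction $M$. Since $B$ is good, $M$ uses a new vertex. The only edges at new vertices that can cross are $ux_1$ and $vx_m$, and $u$ and $v$ have degree two. So $M$ is a matching by Observation~\ref{obs:patterns}(c). If $ux_1\in M$, then $u\in X$ and $i\ge1$; replace this edge by $p_{i-1}p_i$. If $vx_m\in M$, replace it likewise by $p_{j+1}p_j$. The result is a matching $M'$ of the same order in $G[X,Y]$.

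We check that $M'$ is induced. By symmetry it suffices to consider a replacement edge $p_{i-1}p_i$. The other neighbor of $p_i$ is $p_{i+1}$. It either lies in $Y$, like $p_i$, or lies strictly between $p_i$ and $p_j$ and is not covered by $M'$. If $i\ge2$, the other neighbor of $p_{i-1}$ lies in $X$, like $p_{i-1}$. If $i=1$, it is the neighbor of $u$ outside $P$, and this vertex is not a covered vertex of $Y$, because $M$ was induced and contained $ux_1$. So $(X,Y)$ contains an obstruction, a contradiction.
\end{proof}

\begin{reduction}\label{rule:bridge}
Delete all bridges, and then all isolated vertices.
\end{reduction}

\begin{reduction}\label{rule:path}
In a bridgeless graph, given a path on five vertices of degree two with nonadjacent ends, contract an edge between two of its inner vertices.
\end{reduction}

\begin{theorem}\label{thm:fes}
\prob{} has a kernel with at most $14\ell$ vertices and $15\ell$ edges, where $\ell$ is the feedback edge set number.
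\end{theorem}

\begin{proof}
Apply Rule~\ref{rule:bridge} once, and then Rule~\ref{rule:path} exhaustively. Neither rule changes $\ell$ or creates a bridge.

The components left after deleting the bridges are induced subgraphs of $G$. By restriction and Lemma~\ref{lem:bridge}, the graphs before and after Rule~\ref{rule:bridge} each have a good decomposition exactly when all these components do. (We regard the empty graph as having one.) Lemma~\ref{lem:path} applies to Rule~\ref{rule:path} in both directions. Hence, for every $k\ge1$, the reduced graph has a good decomposition if and only if $G$ has one, and such a decomposition lifts to $G$ in polynomial time. Width $0$ was dealt with in Section~\ref{sec:fbw}.

The reduced graph has minimum degree at least two. A component that is a cycle has at most five vertices. Consider any other component, and let $c\ge2$ be its feedback edge set number. It satisfies $\sum_z(\deg z-2)=2c-2$, so it has at most $2c-2$ vertices of degree at least three. Suppressing the vertices of degree two leaves a multigraph with at most $3c-3$ edges, and each of these edges carries at most four suppressed vertices. The component therefore has at most $14(c-1)$ vertices. Summing over the components gives at most $14\ell$ vertices, and hence at most $15\ell$ edges.
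\end{proof}

Theorems~\ref{thm:tw}, \ref{thm:td} and~\ref{thm:fes} together prove the Main Result.

\section{Concluding Remarks}

The first two proofs use little about the primal classes. Proposition~\ref{prop:sum} applies to any sum of nonnegative symmetric local functions, with no submodularity assumption. The proof of Theorem~\ref{thm:td} rests on the fact that a decomposition of too large width has a witness on a bounded number of vertices.

Eiben et al.\ asked whether the maximum degree can be dropped from part~1. Our argument does not answer this: without a degree bound, the balls $D_v$ may be large. It would also be useful to have an equally short proof of part~2 with an explicit bound on the running time.

\end{document}
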